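\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Kbar}{\overline K}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\into}{\mathbin{\lrcorner}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
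\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Division fields of Drinfeld modules are not large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field is large if every smooth curve over it that has a rational point has infinitely many. It is unknown whether one gets a large field from $\QQ$ by adjoining all roots of unity, or by repeatedly extracting roots. We settle the counterparts of both problems for Drinfeld modules of arbitrary rank. For a Drinfeld module of generic characteristic over a global function field, we give a smooth plane curve that has exactly one point over the field generated by all torsion points, and that gains no further point under repeated division. The proof rests on a height inequality that is uniform over all irreducible representations of the adelic Galois image in its defining characteristic.
\end{abstract}

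\maketitle

\section{Introduction}

\subsection{Large fields}

A field $F$ is \defi{large}, or \defi{ample}, if every smooth curve over $F$ with an $F$-point has infinitely many $F$-points. The notion is due to Pop \cite{Pop}. Henselian fields and pseudo-algebraically closed fields are large, and global fields are not. Algebraic extensions of large fields are large.

For the familiar infinite extensions of a global field, largeness is difficult to decide. Two of the open problems in the survey of Bary-Soroker and Fehm concern the multiplicative group. The first asks whether the field $\QQ^\ab$ generated by its torsion points is large \cite[\S3]{BSF}; this would imply Shafarevich's conjecture on the absolute Galois group of $\QQ^\ab$. The second asks whether every field $F$ with $F^\times$ divisible is large \cite[\S6]{BSF}. One can ask the same about the torsion and division points of an elliptic curve, which generate much bigger fields.

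Over a global function field, the roles of the multiplicative group and of elliptic curves are played by Drinfeld modules of rank $1$ and $2$. We will show that both questions have a negative answer for Drinfeld modules of every rank.

\subsection{Main theorem}

Let $K_0$ be a global function field of characteristic $p$. Let $A$ be the ring of functions on a smooth projective geometrically irreducible curve over $\FF_q$ that are regular away from a closed point $\infty$. Let $\phi$ be a Drinfeld $A$-module over $K_0$ of rank $r\geq 1$ and of generic characteristic. Thus each $a\in A$ acts by an additive polynomial $\phi_a$, and its linear coefficient defines an embedding $\gamma\colon A\to K_0$. Denote by $\phi_\tors\subseteq K_0^\sep$ the set of torsion points.

Set $k:=\overline{\FF}_p$ and $K:=K_0k$. The maximal abelian extension $K^\ab$ of $K$ contains that of $K_0$. Define
\[
F_\phi:=\text{the maximal pro-$p$ Galois extension of } K^\ab(\phi_\tors).
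\]

\begin{thm}\label{T:main}
Take any $t\in K_0$ that is not a $p$-th power. For every sufficiently large integer $n$, the only solution in $F_\phi$ of
\begin{equation}\label{E:curve}
y^{p^2}=x-tx^p-t^px^{p^{n+1}}
\end{equation}
is $(x,y)=(0,0)$.
\end{thm}

\begin{cor}\label{C:main}
No field between $K_0$ and $F_\phi$ is large. In particular, $K_0(\phi_\tors)$ is not large, and $F_\phi$ is a non-large field that is divisible as an $A$-module under $\phi$.
\end{cor}
\begin{proof}
The curve \eqref{E:curve} is smooth since its right hand side has derivative $1$ in $x$. It is geometrically irreducible since $x$ determines $y$. This gives the first assertion. For $c\in F_\phi$ and nonzero $a\in A$, the polynomial $\phi_a(X)-c$ is separable and its roots differ by torsion points. They thus generate a Galois $p$-extension of $F_\phi$, which must be trivial.
\end{proof}

\begin{remark}
Our argument differentiates with respect to $t$. It says nothing about number fields or about the perfect closure of $F_\phi$.
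\end{remark}

\subsection{A height inequality}

Over a single function field, one can bound the heights of the solutions of \eqref{E:curve} by differentiating. The bound involves the genus. The extension $K(\phi_\tors)/K$ is ramified at infinitely many places, and this gives nothing uniform in its finite subextensions.

However, the solutions form an $\FF_p$-vector space with a Galois action. A nonzero solution therefore yields an irreducible $k$-representation $W$ of $\Gal(F_\phi/K)$ and a nonzero Galois invariant vector $m\in W\otimes_k K^\sep$. Let $h^+(m)$ be the total order of its poles. After a finite extension of $K_0$, we prove in Theorem~\ref{T:height} that the invariant vectors have a whole \emph{basis} which, along with its dual basis, has poles of total order $O(h^+(m))$. The constant does not depend on $W$, and this removes the genus from the estimate for derivatives.

When $W$ is a character the inequality is immediate, and this is the only case that occurs when $r=1$. The difficulty is in rank $r\geq 2$. There $W$ is a twist of a tensor product with arbitrarily many factors. We must show that each factor adds a definite amount to $h^+(m)$, although $m$ need not be a pure tensor.

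\subsection{An example}

The simpler group $y^p=x-tx^{p^n}$ would not work for any $n\geq 1$. For $u\in K$, choose $x$ with $x^{1-p^n}=u^p+t$ and set $y:=ux^{p^{n-1}}$. This is a solution in a Kummer extension of $K$, so there are infinitely many solutions in $K^\ab$. The term $tx^p$ in \eqref{E:curve} is there to link the component of a solution in $W$ with its components in all the Frobenius twists of $W$.

\subsection{Some related results}

Over a large field of characteristic $0$, every nonzero abelian variety has infinite rank by a theorem of Fehm and Petersen \cite{FP}. Bounds on ranks in infinite extensions of $\QQ$, such as those in \cite{LR}, thus produce non-large fields. Other non-large fields have been built by Koenigsmann \cite{Koe}, Fehm \cite{Fehm}, and Johnson and Ye \cite{JY}. We know of no earlier result that decides largeness for the full torsion field of a Drinfeld module of rank at least $2$ without extra endomorphisms.

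The curve \eqref{E:curve} is a nontrivial form of the additive group; such forms were classified by Russell \cite{Rus}. For finiteness of rational points over a global field on groups and curves of this kind, see Oesterl\'e \cite{Oes} and Voloch \cite{Vol}.

Our main input is the adelic open image theorem of Pink and R\"utsche \cite{PR}. We also borrow several ideas. The lattices of \S\ref{S:local} come from Anderson's motive of $\phi$ \cite{And}. Lemma~\ref{L:gap} is a variant of Ogg's point count \cite{Ogg}. Controlling an approximation by differentiating it, as in Lemma~\ref{L:approx}, is a method found in the work of Osgood \cite{Osg}. The use of slopes of tensor products in Diophantine approximation goes back to Faltings and W\"ustholz \cite{FW}.

\subsection{Overview}

In \S\ref{S:heights}, we define the heights attached to a representation. In \S\ref{S:image}, we find the commutator subgroup of our Galois group and list its irreducible representations. Their invariant vectors are studied place by place in \S\ref{S:local}. The height inequality is proved in \S\ref{S:inequality}, and Theorem~\ref{T:main} in \S\ref{S:proof}.

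\subsection{Notation}

The symbol $P$ always denotes a place of $K/k$. We fix an extension to $\Kbar$ of its normalized valuation $v_P$. A \defi{representation} is a finite dimensional $k$-vector space on which $\Gal_K:=\Gal(K^\sep/K)$ acts linearly with open kernel. We write $W^*$ for the dual of $W$, and $\into$ for contraction.

Fix $t$ as in Theorem~\ref{T:main} and let $\partial:=d/dt$ be the corresponding derivation of $K^\sep$. Its kernel on $K$ is $K^p$, and $\partial^p=0$. Constants implied by $\ll$ and $O(\cdot)$ depend only on $K_0$, $\phi$ and $t$.

\section{Heights and representations}\label{S:heights}

\subsection{Invariant vectors}

Let $W$ be a representation. For $m\in W\otimes_k\Kbar$, let $v_P(m)$ be the least valuation of its coordinates in a $k$-basis of $W$; the choice of basis does not matter. For a matrix or a finite family of vectors, we likewise take the minimum. Valuations add under tensor products. The valuation of a wedge product or a contraction is at least the sum of the valuations.

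With the diagonal action, define
\[
M(W):=(W\otimes_k K^\sep)^{\Gal_K}\quad\text{and}\quad M^\infty(W):=(W\otimes_k\Kbar)^{\Gal_K}=\bigcup_{n\geq 0}M(W)\otimes_K K^{1/p^n}.
\]
By Galois descent, a $K$-basis of $M(W)$ is a $\Kbar$-basis of $W\otimes_k\Kbar$. For $m\in M^\infty(W)$, the number $v_P(m)$ does not depend on how $v_P$ was extended to $\Kbar$. For nonzero $m$, define
\[
h(m):=-\sum_P v_P(m)\quad\text{and}\quad h^+(m):=\sum_P\max\{0,-v_P(m)\}.
\]
We use the second formula also for $m=0$ and for finite families. The number $h(m)$ is the Weil height, relative to $K$, of the projective point given by $m$. In particular, it is nonnegative. Therefore,
\begin{equation}\label{E:basic}
0\leq h(m)\leq h^+(m)\quad\text{and}\quad \sum_P|v_P(m)|=2h^+(m)-h(m)\leq 2h^+(m).
\end{equation}
For a nonzero subspace $S$ of $M(W)$ or $M^\infty(W)$, let $h(S)$ be the height $h$ of the wedge product of a basis.

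The \defi{complexity} of $W$ is
\[
B(W):=\inf_{\mathbf b}\big(h^+(\mathbf b)+h^+(\mathbf b^*)\big),
\]
where $\mathbf b$ runs over the $K$-bases of $M(W)$ and $\mathbf b^*$ is the dual basis of $M(W^*)$. We have $B(W^*)=B(W)$ and $B(W\otimes W')\leq B(W)+B(W')$. If $\dim W=1$, then \eqref{E:basic} gives
\begin{equation}\label{E:character}
B(W)\leq 2h^+(m)\quad\text{for all nonzero } m\in M(W).
\end{equation}

\subsection{Frobenius and differentiation}

Let $W^{(p)}$ be the representation obtained from $W$ by raising all matrix entries to the $p$-th power. Doing the same to coordinates gives an equivariant bijection
\[
\Phi\colon W\otimes_k\Kbar\to W^{(p)}\otimes_k\Kbar
\]
that multiplies valuations by $p$. It takes a $K$-basis of $M(W)$ to one of $M(W^{(p)})$. Hence $\Phi^n$ maps $M(W)\otimes_K K^{1/p^n}$ bijectively onto $M(W^{(p^n)})$.

The derivation $\partial$ acts on coordinates. It preserves each $M(W)$ and vanishes on $\Phi(M(W))$. Set $a_P:=\max\{0,v_P(dt)\}$, which is $0$ for almost all $P$. For $f\in K$, we have
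\begin{equation}\label{E:derivative}
v_P(\partial f)\geq v_P(f)-1-a_P,\quad\text{and}\quad v_P(\partial f)\geq -a_P\ \text{ if } v_P(f)\geq 0.
\end{equation}

\begin{lemma}\label{L:derivative}
For $m\in M(W^{(p)})$, we have $h^+(\partial m)\ll h^+(m)+B(W)+1$.
\end{lemma}
\begin{proof}
Take any basis $\mathbf b$ of $M(W)$ and write $m=\sum_i f_i\,\Phi b_i$ with $f_i=\langle \Phi b_i^*,m\rangle\in K$. The family $\mathbf f=(f_i)$ satisfies $h^+(\mathbf f)\leq h^+(m)+p\,h^+(\mathbf b^*)$. By \eqref{E:derivative}, we have $h^+(\partial\mathbf f)\leq 2h^+(\mathbf f)+\sum_P a_P$. Finally, $\partial m=\sum_i(\partial f_i)\,\Phi b_i$, so $h^+(\partial m)\leq h^+(\partial\mathbf f)+p\,h^+(\mathbf b)$.
\end{proof}

\section{The image of Galois}\label{S:image}

\subsection{Setup}\label{SS:setup}

Replacing $K_0$ by a finite separable extension can only enlarge $F_\phi$, and $t$ does not become a $p$-th power. We are thus free to make such extensions.

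Over a finite separable extension, $\phi$ is isogenous to the restriction to $A$ of a Drinfeld $A'$-module whose geometric endomorphism ring is $A'$; here $A'$ is the normalization of the geometric endomorphism ring of $\phi$, cf.~\cite[\S4.7]{Goss}. The torsion field is unchanged by an isogeny and by passing from $A$ to $A'$. So we may assume that the geometric endomorphism ring of $\phi$ is $A$. Under this assumption, \cite[Theorem~0.1]{PR} says that the action on torsion points
\[
\rho\colon\Gal(K_0^\sep/K_0)\to\GL_r(\widehat A)
\]
has open image.

The algebraic group $\SL_r$ over $k$ has finitely many nontrivial irreducible representations with $p$-restricted highest weight. Extend each of them to a homogeneous polynomial representation of $\GL_r$ defined over $\FF_p$, written in a basis of weight vectors. Let $\calL$ be the resulting set, which is empty if $r=1$. Fix an integer $N\geq 1$ that bounds their degrees.

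Let $e$ be the inseparable degree of $K_0$ over the fraction field of $\gamma(A)$. Write $q=p^\nu$. Fix an integer $s_0$ with $p^{s_0}\geq 2(eN+1)$ and define
\[
\eta:=\tfrac{1}{16}\,p^{-s_0-\nu}.
\]

Choose a nonzero ideal $\fa\subseteq A$ such that the image of $\rho$ contains all matrices congruent to the identity modulo $\fa$, and such that every maximal ideal $\fp\nmid\fa$ satisfies the following:
\begin{itemize}
\item[(a)] $|A/\fp|\geq p^{s_0+\nu}$,
\item[(b)] at each place of $K_0$ above $\fp$, the ramification index over $\fp$ is $e$, and every $\phi_a$ with $a\neq 0$ has integral coefficients and unit leading coefficient.
\end{itemize}
These conditions exclude only finitely many $\fp$. Now replace $K_0$ by $K_0(\phi[\fa])$. This extension is unramified at the places in (b), so (b) continues to hold. The image of $\rho$ is now exactly the congruence subgroup of level $\fa$. We keep these assumptions for the rest of the paper.

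Let $F_1$ be the extension of $K^\ab$ generated by all $\phi[\fp]$ with $\fp\nmid\fa$, and set $G:=\Gal(F_1/K)$. The kernel of $\GL_r(\widehat A)\to\prod_\fp\GL_r(A/\fp)$ is pro-$p$. Hence $F_\phi/F_1$ is a pro-$p$ Galois extension. In particular, every irreducible $k$-representation of $\Gal(F_\phi/K)$ factors through $G$.

\subsection{Irreducible representations}

Let $\Xi$ be the set of ring homomorphisms $\xi\colon A\to k$ whose kernel does not divide $\fa$. The map $\xi\mapsto\xi^p$ permutes $\Xi$. If $\xi$ has kernel $\fp$, then its orbit has cardinality $[A/\fp:\FF_p]$, and we define the $r$-dimensional representation
\[
V_\xi:=\{f\in\Hom(\phi[\fp],k): f\circ\phi_a=\xi(a)f\text{ for all }a\in A\}.
\]
We use the values of $f$ on a fixed $A/\fp$-basis of $\phi[\fp]$ as coordinates. Then $V_\xi^{(p)}=V_{\xi^p}$ and $\Phi f=f^p$.

For a finite set $I\subseteq\Xi$ and a choice of $L_\xi\in\calL$ for each $\xi\in I$, define
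\[
W_I:=\bigotimes_{\xi\in I}L_\xi(V_\xi).
\]
The $L_\xi$ are suppressed from the notation.

\begin{lemma}\label{L:irreducible}
Each $W_I$ is irreducible. Every irreducible representation of $G$ is isomorphic to $\chi\otimes W_I$ for some $W_I$ and some character $\chi$.
\end{lemma}
\begin{proof}
Set $\Gamma:=\prod_{\fp\nmid\fa}\GL_r(A/\fp)$ and $\Sigma:=\prod_{\fp\nmid\fa}\SL_r(A/\fp)$. The factors of $\Sigma$ are perfect since $|A/\fp|\geq 4$. The image of $\Gal_K$ in $\Gamma$ contains $\Sigma$ because $K/K_0$ is abelian. Since $G$ embeds in $\Gamma\times\Gal(K^\ab/K)$, its closed commutator subgroup is $\Sigma\times\{1\}$.

By Steinberg \cite[Theorems~1.1 and~1.3]{Ste}, the irreducible $k$-representations of $\SL_r(\FF_{p^d})$ are exactly the products $\bigotimes_{i=0}^{d-1}L_i^{(p^i)}$, where each $L_i$ is trivial or in $\calL$. So the irreducible representations of $\Sigma$ are exactly the restrictions of the $W_I$.

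Now take any irreducible representation $W$ of $G$. For some $W_I$, the space $\Hom_\Sigma(W_I,W)$ is nonzero. The abelian group $G/\Sigma$ has an eigenvector in this space, with character $\chi$ say. This gives a nonzero $G$-map $\chi\otimes W_I\to W$, which must be an isomorphism.
\end{proof}

\subsection{A gap for heights of subspaces}

\begin{lemma}\label{L:gap}
There is a constant $c_0>0$ such that $h(T)\geq c_0$ for every $W_I$ and every nonzero proper $K$-subspace $T$ of $M(W_I^*)$.
\end{lemma}
\begin{proof}
The Pl\"ucker coordinates of $T$, with respect to a $k$-basis of $W_I^*$, lie in $K(\phi_\tors)$. If all their ratios were in $k$, then $T\otimes_K\Kbar$ would come from a $G$-stable subspace of $W_I^*$. This is impossible by Lemma~\ref{L:irreducible}. So it suffices to bound from below the Weil height of every $f\in K(\phi_\tors)-k$.

Fix a place $w$ of $K_0$ above $\infty$. By analytic uniformization \cite[\S4.6]{Goss}, all torsion points lie in the finite extension $E$ of $K_{0,w}$ generated by the period lattice. Let $n_0$ be its degree and let $\FF_Q$ be its residue field. Choose a finite Galois extension $K_1/K_0$ with $\FF_Q\subseteq K_1\subseteq K_0(\phi_\tors)\FF_Q$ and $f\in K_1k$. The field $K_1$ embeds in $E$, so each of its places above $w$ has local degree at most $n_0$ and residue field $\FF_Q$. Thus $K_1$ is the function field of a smooth projective geometrically irreducible curve $Y$ over $\FF_Q$ with
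\[
|Y(\FF_Q)|\geq [K_1:K_0]/n_0\geq [K_1k:K]/n_0.
\]

Let $f'$ be the image of $f$ under the automorphism of $K_1k$ that fixes $K_1$ and is the $Q$-th power map on $k$. The maps $f',f^Q\colon Y_k\to\PP^1_k$ agree on $Y(\FF_Q)$. They are distinct since their degrees are $\deg f$ and $Q\deg f$. Pulling back the diagonal of $\PP^1\times\PP^1$ shows that $|Y(\FF_Q)|\leq (Q+1)\deg f$. The height $\deg f/[K_1k:K]$ of $f$ is therefore at least $1/(n_0(Q+1))$.
\end{proof}

\section{Valuations of invariant vectors}\label{S:local}

Write $\tau$ for the additive polynomial $X^p$, and fix a nonconstant $a_0\in A$. Let $p^{d_0}$ be the degree of $\phi_{a_0}$.

For $\fp\nmid\fa$, the space $\Hom(\phi[\fp],\Kbar)$ is the direct sum of the $V_\xi\otimes_k\Kbar$ with $\ker\xi=\fp$. For an additive polynomial $g$ over $K$, let $\pr_\xi(g)\in M(V_\xi)$ be the component of its restriction to $\phi[\fp]$. It is the restriction of a $k$-linear combination of the polynomials $g\circ\phi_a$. We have
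\begin{equation}\label{E:projections}
\pr_\xi(g\circ\phi_a)=\xi(a)\pr_\xi(g)\quad\text{and}\quad\Phi(\pr_\xi(g))=\pr_{\xi^p}(\tau\circ g).
\end{equation}
The restrictions of the $\tau^i$ span $\Hom(\phi[\fp],\Kbar)$, by the Moore determinant. By repeated right division by $\phi_{a_0}$ and \eqref{E:projections}, the vectors $\pr_\xi(\tau^i)$ with $0\leq i<d_0$ span $M(V_\xi)$.

We identify a basis of $M(V_\xi)$ with the matrix $\Omega$ that has these vectors as columns. For $L\in\calL$, the matrix $L(\Omega)$ is then a basis of $M(L(V_\xi))$.

\subsection{A global bound}

\begin{lemma}\label{L:global}
The space $M(W_I)$ has a basis $\mathbf b$ with $h^+(\mathbf b)+h^+(\mathbf b^*)\ll |I|$.
\end{lemma}
\begin{proof}
If $v_P(x)$ is sufficiently negative, then the iterates of $x$ under $\phi_{a_0}$ have valuations tending to $-\infty$. For almost all $P$, it is enough that $v_P(x)<0$. So the valuations of the torsion points are bounded below at every $P$, and are nonnegative at almost all $P$.

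Choosing among the $\pr_\xi(\tau^i)$ with $i<d_0$, we get a basis $\Omega$ of $M(V_\xi)$ with $h^+(\Omega)\ll 1$. Applying \eqref{E:basic} to $\det\Omega\in M(\bigwedge^rV_\xi)$ gives $\sum_P|v_P(\det\Omega)|\ll 1$. Hence $h^+(\Omega^{-1})\ll 1$ by Cramer's rule. The same bounds follow for $L(\Omega)$ and $L(\Omega)^{-1}=L(\Omega^{-1})$. Now take tensor products.
\end{proof}

\subsection{Good places}

We say that $P$ is \defi{good} if it lies above a maximal ideal $\fp\nmid\fa$ of $A$. Reducing $\gamma$ at $P$ then gives an element $\xi_P\in\Xi$. Every element of $\Xi$ that agrees with $\gamma$ on $\FF_q$ arises in this way. So for each $\xi\in\Xi$, there is a good place $P$ and an integer $s$ with
\begin{equation}\label{E:choice}
\xi^{p^s}=\xi_P\quad\text{and}\quad s_0\leq s<s_0+\nu.
\end{equation}
For a good place $P$ and $\xi\in\Xi$, define
\[
d_P(\xi):=e\sum_{j\geq 1,\ \xi^{p^j}=\xi_P}p^{-j}.
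\]

The next lemma says that the valuations at $P$ of invariant vectors are close to integers if it takes many steps to get from $\xi$ to $\xi_P$. If \eqref{E:choice} holds, it says that they are spread out modulo $\ZZ$.

\begin{lemma}\label{L:local}
Let $P$ be a good place, and take $\xi\in\Xi$ and $L\in\calL$.
\begin{itemize}
\item[(i)] The space $M(L(V_\xi))$ has a basis $\mathbf b$ with $v_P(\mathbf b)\geq 0$ and $v_P(\mathbf b^*)\geq -Nd_P(\xi)$.
\item[(ii)] If \eqref{E:choice} holds, then there are nonzero $\lambda_1,\lambda_2\in M(L(V_\xi))$ with
\[
8\eta\leq v_P(\lambda_2)-v_P(\lambda_1)\leq 1/2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\calO\subseteq K$ be the local ring at $P$, with uniformizer $\varpi$. For each $\zeta\in\Xi$, let $\Lambda_\zeta$ be the $\calO$-span of the $\pr_\zeta(\tau^i)$ with $i\geq 0$. By condition (b) of \S\ref{SS:setup}, we can divide by $\phi_{a_0}$ over $\calO$. So $\Lambda_\zeta$ is finitely generated, and hence free of rank $r$. Choose an $\calO$-basis $\Omega_\zeta$. We have $v_P(\Omega_\zeta)\geq 0$ since the torsion points are integral at $P$.

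By \eqref{E:projections}, the $\calO$-span of $\Phi(\Lambda_{\zeta^{1/p}})$ is the span of the $\pr_\zeta(\tau^i)$ with $i\geq 1$. The quotient of $\Lambda_\zeta$ by this submodule is generated by $\pr_\zeta(\tau^0)$. It is killed by $\gamma(a)-\zeta(a)$ for all $a\in A$, since $\pr_\zeta(\phi_a)=\zeta(a)\pr_\zeta(\tau^0)$. So the quotient is trivial if $\zeta\neq\xi_P$, and is cyclic of some length $\epsilon\leq e$ if $\zeta=\xi_P$. Therefore,
\begin{equation}\label{E:recursion}
\Phi(\Omega_{\zeta^{1/p}})=\Omega_\zeta T_\zeta,
\end{equation}
where $T_\zeta\in\GL_r(\calO)$ for $\zeta\neq\xi_P$, and $T_{\xi_P}\in\GL_r(\calO)\,\Delta\,\GL_r(\calO)$ with $\Delta:=\diag(\varpi^\epsilon,1,\ldots,1)$. Taking determinants and iterating gives
\begin{equation}\label{E:det}
v_P(\det\Omega_\zeta)=\frac{\epsilon}{e}\,d_P(\zeta).
\end{equation}
Hence $v_P(\Omega_\zeta^{-1})\geq -d_P(\zeta)$, and the basis $L(\Omega_\xi)$ proves (i).

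We claim that $\epsilon\geq 1$. The reduction of $\phi$ at $P$ has characteristic $\fp:=\ker\xi_P$, so it has fewer than $|A/\fp|^r$ points killed by $\fp$. Hence there is a nonzero $x\in\phi[\fp]$ with $v_P(x)>0$. Each element of $\Lambda_{\xi_P}$ is the restriction of an additive polynomial over $\calO$, so its value at $x$ has positive valuation. Evaluation at $x$ is a nonzero linear form on $V_{\xi_P}$. Thus $\Omega_{\xi_P}$ has singular reduction, and the claim follows from \eqref{E:det}.

Now assume \eqref{E:choice}. By condition (a) of \S\ref{SS:setup}, the orbit of $\xi$ has at least $s_0+\nu$ elements. So $\xi^{p^j}\neq\xi_P$ for $0<j<s$, and $Nd_P(\xi_P)\leq eN/(p^{s_0+\nu}-1)\leq 1/2$. Iterating \eqref{E:recursion} gives
\[
\Phi^s(\Omega_\xi)=\Omega'\Delta g,
\]
where $\Omega'$ is a basis of $\Lambda_{\xi_P}$ and $g\in\GL_r(\calO)$. After multiplying $\Omega_\xi$ on the right by a matrix in $\GL_r(k)$, we may assume that $g$ is the identity modulo $\varpi$.

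We have $L(\Delta)=\diag(\varpi^{\epsilon n_1},\varpi^{\epsilon n_2},\ldots)$ with integers $0\leq n_i\leq N$. They are not all equal, since the conjugates of the matrices $\diag(z,1,\ldots,1)$ generate $\GL_r$ and $L$ does not act by scalars. Choose $i$ with $n_i$ minimal and $j$ with $n_j>n_i$. Since $L(g)$ is the identity modulo $\varpi$, the $i$-th column of $L(\Delta)L(g)$ has valuation $\epsilon n_i$, and the $j$-th column has valuation between $\epsilon n_i+1$ and $eN$. Multiplying by $L(\Omega')$ raises the valuation of a vector by an amount between $0$ and $Nd_P(\xi_P)\leq 1/2$.

Let $\lambda_1$ and $\lambda_2$ be the $i$-th and $j$-th columns of $L(\Omega_\xi)$. Since $L$ commutes with $\Phi$, we have shown that
\[
1/2\leq p^s\big(v_P(\lambda_2)-v_P(\lambda_1)\big)\leq eN+1/2.
\]
Part (ii) follows from our choice of $s_0$ and $\eta$.
\end{proof}

\section{The height inequality}\label{S:inequality}

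The goal of this section is to prove the following.

\begin{thm}\label{T:height}
Let $W$ be an irreducible representation of $G$. For every nonzero $m\in M(W)$, we have
\[
\log\dim W+B(W)\ll h^+(m).
\]
\end{thm}

Fix an integer $R\geq s_0+\nu$ with $eNp^{-R}\leq\eta$. A \defi{block} is a representation $W_J$ with $|J|\leq R$. Blocks have bounded dimension, and they have bounded complexity by Lemma~\ref{L:global}. The class of blocks is stable under the Frobenius twist and its inverse.

\subsection{Subspaces close to a hyperplane}

Let $W$ be a block. Take a nonzero $\lambda\in M(W)$ and a nonzero subspace $S$ of $M(W^*)$ or $M^\infty(W^*)$. With $\omega$ the wedge product of a basis of $S$, define
\[
\pi_P(S,\lambda):=v_P(\lambda\into\omega)-v_P(\lambda)-v_P(\omega)\in[0,\infty].
\]
By using an echelon basis of $S\otimes\Kbar$ that is integral at $v_P$, we find that
\begin{equation}\label{E:proximity}
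\pi_P(S,\lambda)=\min_{0\neq u\in S\otimes\Kbar}\big(v_P(\langle\lambda,u\rangle)-v_P(\lambda)-v_P(u)\big).
\end{equation}
Lemma~\ref{L:gap} does not extend to subspaces of $M^\infty(W^*)$, since $\Phi^{-1}$ divides heights by $p$. The following substitute is what we will need.

\begin{lemma}\label{L:approx}
There is a constant $0<c_1\leq 1$ such that
\[
h(S)\geq c_1\min\{1,\pi_P(S,\lambda)\}
\]
for all blocks $W$, places $P$, nonzero $\lambda\in M(W)$ and nonzero subspaces $S\subseteq M^\infty(W^*)$.
\end{lemma}
\begin{proof}
We use induction on the codimension of $S$. The constant may change at each step since the codimension is bounded. If $S$ is the whole space, then $\pi_P(S,\lambda)=0$. So assume that $S$ is proper, and let $n\geq 0$ be minimal such that $S$ has a basis in $M(W^*)\otimes_K K^{1/p^n}$. If $n=0$, then Lemma~\ref{L:gap} applies.

Suppose that $n\geq 1$. Let $T\subseteq M((W^*)^{(p^n)})$ be the $K$-span of the image of such a basis under $\Phi^n$, and set $\mu:=\Phi^n\lambda$. We have $\partial\mu=0$ and $\pi_P(T,\mu)=p^n\pi_P(S,\lambda)$. By Lemma~\ref{L:gap}, we have
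\[
H:=h(T)=p^nh(S)\geq c_0.
\]
In particular, any bounded quantity is $O(H)$.

Choose a basis $\mathbf b$ of $M((W^*)^{(p^{n-1})})$ with $h^+(\mathbf b)+h^+(\mathbf b^*)\ll 1$. Let $u_1,\ldots,u_d$ be the reduced echelon basis of $T$ with respect to $\Phi\mathbf b$. Up to sign, its coefficients are Pl\"ucker coordinates of $T$ with respect to $\Phi\mathbf b$, divided by one fixed such coordinate. The projective point with these coordinates has height at most $H+O(1)$. Therefore, $h^+(u_j)\ll H$ for all $j$.

By the minimality of $n$, these coefficients are not all in $K^p$. So $\partial u_i\neq 0$ for some $i$. The pivot coefficients of $\partial u_i$ vanish, and hence $\partial u_i\notin T$. By Lemma~\ref{L:derivative}, we have $h^+(\partial u_i)\ll H$. Define
\[
T':=T+K\,\partial u_i\quad\text{and}\quad\omega':=u_1\wedge\cdots\wedge u_d\wedge\partial u_i.
\]
We have $h^+(\omega')\ll H$. So $h(T')\ll H$ and $|v_P(\omega')|\ll H$ by \eqref{E:basic}.

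By \eqref{E:proximity}, each $\langle\mu,u_j\rangle\in K$ has valuation at least $\pi_P(T,\mu)+v_P(\mu)-O(H)$. By \eqref{E:derivative}, the same holds for $\langle\mu,\partial u_i\rangle=\partial\langle\mu,u_i\rangle$. Expanding $\mu\into\omega'$, we deduce that
\[
\pi_P(T',\mu)\geq\pi_P(T,\mu)-O(H).
\]

Let $S'\subseteq M^\infty(W^*)$ be the span of $\Phi^{-n}(T')$. Dividing our estimates by $p^n$ gives $h(S')\ll h(S)$ and $\pi_P(S,\lambda)\leq\pi_P(S',\lambda)+O(h(S))$. Since $S'$ has smaller codimension than $S$, induction gives
\[
\min\{1,\pi_P(S,\lambda)\}\leq\min\{1,\pi_P(S',\lambda)\}+O(h(S))\ll h(S).\qedhere
\]
\end{proof}

\subsection{Tensor products}

Let $K'/K$ be a finite extension and let $Y$ be the smooth projective curve over $k$ with function field $K'$. We normalize the degrees of vector bundles on $Y$ by dividing by $[K':K]$. Let $Y_n\to Y$ be the cover with function field $(K')^{1/p^n}$. For a nonzero bundle $\calE$ on $Y$, let $\overline\mu(\calE)$ be the supremum of the normalized slopes of the nonzero subsheaves of its pullbacks to the $Y_n$.

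After some Frobenius pullback, the Harder--Narasimhan quotients of a bundle are strongly semistable \cite[Theorem~2.7]{Lan}. A tensor product of strongly semistable bundles is strongly semistable \cite[Theorem~3.23]{RR}. These two facts imply that
\begin{equation}\label{E:slopes}
\overline\mu(\calE\otimes\calE')=\overline\mu(\calE)+\overline\mu(\calE').
\end{equation}

\begin{lemma}\label{L:tensor}
Let $W_1,\ldots,W_d$ be blocks, let $W'$ be any representation, and let $P_1,\ldots,P_d$ be distinct places. Take nonzero vectors $\lambda_i\in M(W_i)$ and $m\in M(W_1^*\otimes\cdots\otimes W_d^*\otimes W')$. Suppose that
\begin{equation}\label{E:close}
v_{P_i}(\lambda_i\into m)\geq v_{P_i}(\lambda_i)+v_{P_i}(m)+\eta
\end{equation}
for all $i$. Then $d\ll h(m)$.
\end{lemma}
\begin{proof}
Choose a finite Galois extension $K'/K$ through which all these representations factor, and whose ramification index at each $P_i$ is divisible by the integer $1/\eta$. Let $Y$ be its curve. Let $D_i$ be $\eta$ times the pullback of $P_i$ to $Y$; it is an integral divisor.

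Contraction with $\lambda_i$ maps $W_i^*\otimes_k\calO_Y$ onto an invertible subsheaf $\calN_i$ of $K'$. Let $\calE_i$ be the inverse image of $\calN_i(-D_i)$. It is stable under the diagonal action of $\Gal(K'/K)$.

Take any $n\geq 0$. The maximal destabilizing subsheaf of the pullback of $\calE_i$ to $Y_n$ is unique, and hence Galois stable. Its generic fiber thus descends to a nonzero subspace $S\subseteq M^\infty(W_i^*)$. The saturated subsheaf of $W_i^*\otimes_k\calO_{Y_n}$ with this generic fiber has normalized degree $-h(S)$. By \eqref{E:proximity}, intersecting it with the pullback of $\calE_i$ lowers the normalized degree by $\max\{0,\eta-\pi_{P_i}(S,\lambda_i)\}$. Lemma~\ref{L:approx} gives
\[
h(S)+\max\{0,\eta-\pi_{P_i}(S,\lambda_i)\}\geq c_1\eta.
\]
Since blocks have bounded dimension, we have $\overline\mu(\calE_i)\leq -c_2$ for a constant $c_2>0$ that depends only on $K_0$, $\phi$ and $t$.

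Set $\calE:=\calE_1\otimes\cdots\otimes\calE_d\otimes_k W'$. By \eqref{E:slopes}, we have $\overline\mu(\calE)\leq -c_2d$. The vector $m$ spans a saturated invertible subsheaf of $W_1^*\otimes\cdots\otimes W_d^*\otimes W'\otimes_k\calO_Y$ of normalized degree $-h(m)$. This subsheaf lies in $\calE$. Indeed, only the $i$-th factor has been modified at the points above $P_i$, and the condition there is \eqref{E:close}. Therefore, $h(m)\geq c_2d$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:height}}

By Lemma~\ref{L:irreducible}, we can write $W^*=\chi\otimes W_I$. We first show that
\begin{equation}\label{E:count}
|I|\ll h^+(m).
\end{equation}

For each $\xi\in I$, choose a good place $P=P(\xi)$ satisfying \eqref{E:choice} and define
\[
J(\xi):=\{\zeta\in I:\zeta^{p^j}=\xi_P\text{ for some }1\leq j\leq R\}.
\]
This set contains $\xi$ and has at most $R$ elements. If $J(\xi)$ and $J(\xi')$ intersect, then $\xi'=\xi^{p^j}$ with $|j|\leq 2R$. So there is a subset $I'\subseteq I$ with $|I'|\geq |I|/(4R+1)$ for which the sets $J(\xi)$, $\xi\in I'$, are pairwise disjoint. The places $P(\xi)$ with $\xi\in I'$ are distinct since $P(\xi)$ determines $J(\xi)$.

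By \eqref{E:basic}, at most $2h^+(m)/\eta$ elements $\xi\in I'$ satisfy $|v_{P(\xi)}(m)|>\eta$. Let $I''$ be the set of the remaining elements of $I'$.

Take any $\xi\in I''$, and write $P=P(\xi)$ and $J=J(\xi)$. We have $W=W_J^*\otimes Z$, where $Z$ is the dual of $\chi\otimes W_{I-J}$. By the definition of $J$,
\[
N\sum_{\zeta\in I-J}d_P(\zeta)\leq eN\sum_{j>R}p^{-j}\leq\eta.
\]
So by Lemma~\ref{L:local}(i), the space $M(W_{I-J})$ has a basis $\mathbf b$ with $v_P(\mathbf b)\geq 0$ and $v_P(\mathbf b^*)\geq -\eta$. A vector $\sum_i f_ib_i^*$ with $f_i\in K$ then has valuation between $\min_i v_P(f_i)-\eta$ and $\min_i v_P(f_i)$. Let $\alpha$ be the valuation at $P$ of a generator of $M(\chi^*)$. We deduce that every nonzero vector of $M(Z)$ has valuation within $\eta$ of $\alpha+\ZZ$.

Tensor the two vectors from Lemma~\ref{L:local}(ii) with a fixed nonzero vector of $M(W_{J-\{\xi\}})$. This gives two vectors of $M(W_J)$ whose valuations are at distance at least $8\eta$ in $\RR/\ZZ$. One of them, say $\lambda$, has valuation at distance at least $4\eta$ from $\alpha+\ZZ$. Since $\lambda\into m$ lies in $M(Z)$, the quantity
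\[
v_P(\lambda\into m)-v_P(\lambda)
\]
is either $+\infty$ or has absolute value at least $3\eta$. It is also at least $v_P(m)\geq -\eta$. So it is at least $3\eta$, which exceeds $v_P(m)+\eta$.

We have verified \eqref{E:close} for the blocks $W_{J(\xi)}$ with $\xi\in I''$. Lemma~\ref{L:tensor} gives $|I''|\ll h(m)\leq h^+(m)$, and \eqref{E:count} follows.

From \eqref{E:count}, we get $\log\dim W\ll h^+(m)$. Let $\mathbf b$ now be the basis of $M(W_I)$ from Lemma~\ref{L:global}, so that $h^+(\mathbf b)+h^+(\mathbf b^*)\ll h^+(m)$. For some $i$, the vector $b_i\into m\in M(\chi^*)$ is nonzero. By \eqref{E:character},
\[
B(\chi)\leq 2h^+(b_i\into m)\leq 2h^+(\mathbf b)+2h^+(m)\ll h^+(m).
\]
Therefore, $B(W)\leq B(\chi)+B(W_I)\ll h^+(m)$. \qed

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Take any $n\geq 1$ and let $U$ be the subgroup of $\mathbb G_a^2$ defined by \eqref{E:curve}. With $z:=tx^{p^n}+y^p$, we can describe $U$ by the equations
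\begin{equation}\label{E:system}
x=tx^p+z^p\quad\text{and}\quad z=tx^{p^n}+y^p.
\end{equation}

Suppose that $U(F_\phi)\neq 0$. The conjugates of a nonzero point under $\Gal(F_\phi/F_1)$ span a finite nonzero $\FF_p$-vector space. This Galois group is pro-$p$, so it fixes a nonzero vector. Hence $U(F_1)\neq 0$, and we can choose an irreducible $\FF_p[G]$-submodule $V\subseteq U(F_1)$.

The endomorphism ring of $V$ is a finite field $\FF_{p^d}$. Therefore,
\[
\Hom(V,k)=\bigoplus_{j\in\ZZ/d\ZZ}W_j,
\]
where the $W_j$ are irreducible and the $p$-th power map on functions identifies $W_j^{(p)}$ with $W_{j+1}$. The functions $x$, $y$ and $z$ are additive and Galois equivariant maps $V\to K^\sep$, so they lie in $M(\Hom(V,k))$. Let $x_j$, $y_j$ and $z_j$ be their components in $M(W_j)$. From \eqref{E:system}, we obtain
\begin{equation}\label{E:components}
x_{j+1}=t\,\Phi x_j+\Phi z_j\quad\text{and}\quad z_{j+n}=t\,\Phi^nx_j+\Phi y_{j+n-1}.
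\end{equation}
Differentiating gives
\begin{equation}\label{E:differential}
\partial x_{j+1}=\Phi x_j\quad\text{and}\quad\partial z_{j+n}=\Phi^nx_j.
\end{equation}

The function $x$ is nonzero on $V$ since $x=0$ forces $y=0$. By \eqref{E:differential}, if $x_{j+1}=0$ then $x_j=0$. So all of the $x_j$ are nonzero.

Set $H:=\max_j h^+(x_j)$. Theorem~\ref{T:height} gives $\log\dim W_j+B(W_j)\ll H$ for all $j$. The first equation in \eqref{E:components} gives $h^+(z_j)\ll H+1$. By Lemma~\ref{L:derivative} and \eqref{E:differential}, we have
\[
p^nH=\max_j h^+(\partial z_{j+n})\leq C(H+1)
\]
for a constant $C$ that depends on neither $n$ nor $V$. Hence $H\leq C/(p^n-C)$ once $p^n>C$. By taking $n$ large enough in terms of $K_0$, $\phi$ and $t$, we thus ensure that $\dim W_j=1$ for all $j$ and that $2(p+1)H<1$.

Since $M(W_1)$ has dimension $1$, we have $\Phi x_0=fx_1$ for some $f\in K^\times$. By \eqref{E:basic},
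\[
\sum_P|v_P(f)|\leq 2pH+2H<1.
\]
The valuations $v_P(f)$ are integers, so they all vanish and $f\in k^\times$. Now \eqref{E:differential} says that $\partial x_1=fx_1$. Therefore, $\partial^px_1=f^px_1\neq 0$, which contradicts $\partial^p=0$. We conclude that $U(F_\phi)=0$ for all sufficiently large $n$. \qed

\end{document}
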